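\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Sepp}{Sepp}

\begin{document}

\title{On the Shortest Identity in the Full Transformation Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the semigroup of all maps from an $n$-element set to itself satisfies an identity of length $\exp(O(n/\log n))$. Consequently $O(\log N)$ states do not suffice in the separating words problem: some pairs of words of length $N$ cannot be told apart by a deterministic automaton with fewer than $c\log N\log\log N$ states.
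\end{abstract}

\section{Introduction}

Let $U$ and $V$ be distinct non-empty words in the letters $x,y$, with no inverses. We call $U=V$ an \textit{identity} of a semigroup $S$ if $U(g,h)=V(g,h)$ for all $g,h\in S$. Its length is $\max(|U|,|V|)$, and $\alpha^+(S)$ denotes the least length of an identity of $S$. When $S$ is a group, such identities are called \textit{positive}.

Let $T_n$ be the semigroup of all maps from $\{1,\dots,n\}$ to itself. It satisfies the exponent identity
$$x^{n-1}=x^{n-1+\lcm(1,\dots,n)},$$
of length $e^{(1+o(1))n}$. As far as we know, no identity of length $e^{cn}$ with $c<1$ has been found before. Our main theorem gives one of subexponential length.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $n\ge2$
$$\alpha^+(T_n)\le\exp\left(\frac{Cn}{\log n}\right).$$
The two sides of the identity can be taken to have the same length.
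\end{thm}

For the symmetric group $S_n\subset T_n$ this bound was recently proved by Xu and Regan \cite{XR}. The new step is the passage from permutations to arbitrary maps, which we carry out at a much lower cost than Theorem \ref{thm:main} requires.

\begin{thm}\label{thm:red}
There is an absolute constant $C$ with the following property. For every $n\ge2$ there is a word $W$ of length at most $\exp(C\sqrt n(\log n)^{3/2})$ such that, under every substitution of elements of $T_n$ for $x$ and $y$, the values of $WxW$ and $WyW$ lie in a common subgroup of $T_n$. Moreover,
$$\alpha^+(S_n)\le\alpha^+(T_n)\le\exp\left(C\sqrt n(\log n)^{3/2}\right)\alpha^+(S_n).$$
\end{thm}

The word $W$ is built in rounds. Each round replaces the current word $W$ by $Wz_1Wz_2\cdots z_KW$, where $z_1,\dots,z_K$ is a fixed list of test words. Until the desired subgroup appears, every round lowers the rank of $W$. This alone allows $n$ rounds and gives an exponential length. We choose the test words so that they forget most of the information about the starting point, and we use a potential function to show that about $\sqrt n$ rounds are then enough.

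Let $\Sep(N)$ be the least $n$ such that, for any two distinct non-empty binary words of length at most $N$, some deterministic automaton with at most $n$ states accepts exactly one of them. Define $\Sepp(N)$ in the same way, using automata in which both letters act as permutations. By definition,
$$\Sep(N)>n\iff\alpha^+(T_n)\le N,\qquad \Sepp(N)>n\iff\alpha^+(S_n)\le N.$$
Taking $n=\lfloor c\log N\log\log N\rfloor$ in Theorem \ref{thm:main}, with $c$ small, we obtain:

\begin{cor}\label{cor:sep}
There is a constant $c>0$ such that $\Sep(N)\ge c\log N\log\log N$ for all large $N$.
\end{cor}

The bound $\Sep(N)=O((\log N)^\beta)$ is equivalent to $\log\alpha^+(T_n)=\Omega(n^{1/\beta})$, and similarly for $\Sepp$ and $S_n$. Hence Theorem \ref{thm:red} also gives:

\begin{cor}
Let $1<\beta<2$. Then $\Sep(N)=O((\log N)^\beta)$ if and only if $\Sepp(N)=O((\log N)^\beta)$.
\end{cor}

For matrices the passage to a subgroup is easy. As a by-product we obtain identities shorter than the exponent of $SL_n(q)$, which is at least $q^{cn^2}$ (see \cite[Sec. 3.1]{Had}).

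\begin{thm}\label{thm:lin}
For all $n\ge2$ and all prime powers $q$, the semigroup $M_n(\mathbb F_q)$ of $n\times n$ matrices satisfies $\alpha^+(M_n(\mathbb F_q))\le q^{O(n^2/\log^2n)}$. Hence a finite simple group of Lie type of rank $r$ over $\mathbb F_q$ has a positive identity of length $q^{O(r^2/\log^2(r+1))}$.
\end{thm}

\subsection{Notation and Definitions}

Logarithms are natural and implied constants are absolute. Maps act on the right.

An \textit{automaton} is a non-empty finite set $Q$ of states on which $x$ and $y$ act as maps. Every word $W$ then acts on $Q$, the empty word acting as the identity. The \textit{rank} of $W$ is $\rk W=|QW|$. It is at most the rank of any factor of $W$. The \textit{classes} of $W$ are its non-empty fibres, and there are $\rk W$ of them.

A \textit{sink component} is a minimal non-empty subset of $Q$ that both letters map into itself. Distinct sink components are disjoint, and every state is sent into some sink component by some word.

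For a function $f$ on $Q$ and $A\subseteq Q$ we put $f(A)=\sum_{q\in A}f(q)$.

\section{Previous Work}

Hadad \cite{Had} studied the shortest law of a finite simple group of Lie type, with inverses allowed. His method for beating the exponent is to find a list of integers such that every element order divides one of them, and to merge the corresponding power words into an iterated commutator. Kozma and Thom \cite{KT} found a gap in his upper bound and proved a weaker one. They also constructed laws of quasi-polynomial length for $S_n$. Bradford and Thom \cite{BT} later determined the length for each fixed Lie type other than the Suzuki groups, up to logarithmic factors. All these constructions use commutators, so they give no semigroup identities.

The problem of estimating $\Sep(N)$, or equivalently $\alpha^+(T_n)$, was posed by Goral\v c\'ik and Koubek \cite{GK} in 1986. They proved that $\Sep(N)=o(N)$. Robson \cite{Rob} improved this to $O(N^{2/5}\log^{3/5}N)$, and Chase \cite{Ch} to $O(N^{1/3}\log^7N)$. The lower bound $\Sep(N)\ge(1+o(1))\log N$ comes from the exponent identity. See \cite{DESW} for a survey. These results left open the following question:

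\begin{quote}\textit{Can any two distinct words of length $N$ be separated by a deterministic automaton with $O(\log N)$ states?}\end{quote}

Corollary \ref{cor:sep} answers it in the negative. The gap between $\log N\log\log N$ and Chase's bound remains.

Bulatov, Karpova, Shur and Startsev \cite{BKSS} found identities of $T_n$ shorter than the exponent identity for infinitely many $n$, but still of length $e^{(1+o(1))n}$. For $S_n$ they obtained positive identities of length $e^{(2/3+o(1))n}$. Xu and Regan \cite[Thm. 1.2]{XR} reduced this to $\exp(O(n/\log n))$, by covering the element orders with a short list of integers and merging the corresponding identities without inverses. Their theorem concerns permutation automata, and it is the closest earlier result to ours. We give a proof of it in Section \ref{sec:sym}, in a form that also yields Theorem \ref{thm:lin}. We claim no novelty for that statement or its strategy.

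Our proof of Theorem \ref{thm:red} starts from an idea in the theory of synchronizing automata. In a strongly connected automaton, the classes of a word of minimal rank all have the same weight with respect to a stationary distribution. This is due to Friedman \cite{Fr}; see also Neumann \cite{Ne}. Inequality (\ref{eq:bal}) below is an approximate form of it.

\section{Proof of Theorem \ref{thm:red}}

Let $Z=(z_1,\dots,z_K)$ be a list of words, with repetitions allowed. Define $W_0$ to be the empty word and
\begin{equation}\label{eq:rec}
W_{j+1}=W_j\,z_1W_j\,z_2W_j\cdots z_KW_j.
\end{equation}
We say that a word $W$ is \textit{stable} on an automaton $Q$ if $zW$ permutes the set $QW$ for every $z\in Z$. Equivalently, $\rk(WzW)=\rk W$ for every $z\in Z$.

If $W_j$ is stable, then $QW_{j+1}=QW_j$, and each $zW_{j+1}$ is a product of permutations of this set. So $W_{j+1}$ is stable too. If $W_j$ is not stable, then $\rk W_{j+1}<\rk W_j$, because $W_{j+1}$ contains every $W_jzW_j$ as a factor.

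For $p,q\in Q$ put
$$P(p,q)=\frac{|\{i:pz_i=q\}|}{K},\qquad \mu(q)=\max_{p\in Q}P(p,q),\qquad \lambda(Q)=\sum_{q\in Q}\mu(q).$$
Since $P$ is a stochastic matrix, $1\le\lambda(Q)\le|Q|$. We show first that a small value of $\lambda(Q)$ forces early stability, and then that a single list makes $\lambda(Q)$ small for all automata with one sink component.

\subsection{The Number of Rounds}

\begin{lem}\label{lem:rounds}
Let $n\ge2$, and let $Q$ be an automaton with $|Q|\le n$ and $\lambda(Q)\le k$. Then $W_j$ is stable on $Q$ for every
$$j\ge16\,(24k\log(n+1)+1)(\log_2n+1).$$
\end{lem}

\begin{proof}
Put $r_j=\rk W_j$ and $d_j=r_j-r_{j+1}$. The indices $j$ for which $W_j$ is not stable form an initial segment, and each of them has $d_j\ge1$. So it is enough to bound the number of indices with $d_j\ge1$.

The word $W_j$ is both a suffix and a prefix of $W_{j+1}$. Hence $QW_{j+1}\subseteq QW_j$, and each class of $W_{j+1}$ is a union of classes of $W_j$. Define
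$$f_j(q)=\sum_{p\in QW_j}P(p,q).$$
Then $f_j(Q)=r_j$ and $0\le f_{j+1}\le f_j\le n\mu$.

\medskip\noindent\textit{Step 1: the classes are nearly balanced.}
For $z\in Z$, the rank of $W_jzW_j$ is the number of classes of $W_j$ that meet $QW_jz$. This rank is at least $r_{j+1}$. For a class $C$, the average over the list $Z$ of the number of $p\in QW_j$ with $pz\in C$ is $f_j(C)$. Averaging therefore gives
$$r_{j+1}\le\sum_C\min(1,f_j(C)),$$
where $C$ runs over the $r_j$ classes of $W_j$. Since $\sum_C(f_j(C)-1)=0$, it follows that
\begin{equation}\label{eq:bal}
\sum_C|f_j(C)-1|=2\sum_C\bigl(1-\min(1,f_j(C))\bigr)\le2d_j.
\end{equation}

\medskip\noindent\textit{Step 2: a potential.}
States with $\mu(q)=0$ have $f_j(q)=0$ for all $j$, and we omit them from the sums below. Put
$$\Phi_j=\sum_q\mu(q)\log\left(1+\frac{f_j(q)}{\mu(q)}\right).$$
This sequence is non-increasing, and $0\le\Phi_j\le k\log(n+1)$. We claim that
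\begin{equation}\label{eq:drop}
\text{if $i<j$ and $r_i-r_j\ge\max(1,4d_i+4d_j)$, then }\Phi_i-\Phi_j\ge\frac1{24}.
\end{equation}

Let $e=r_i-r_j$ and $g=f_i-f_j$. The function $g$ is the sum of the $e$ rows of $P$ indexed by $QW_i\setminus QW_j$. Thus
$$g(Q)=e,\qquad 0\le g\le f_i,\qquad g\le e\mu.$$
Let $M$ be the union of those classes of $W_i$ that are not classes of $W_j$. A class of $W_j$ made of $t\ge2$ classes of $W_i$ contributes $t-1\ge t/2$ to $e$. So $M$ consists of at most $2e$ classes of $W_i$, and (\ref{eq:bal}) gives
$$f_i(M)\le2e+2d_i\le3e.$$
Every class $C$ of $W_i$ outside $M$ is also a class of $W_j$, and satisfies $g(C)\le|f_i(C)-1|+|f_j(C)-1|$. By (\ref{eq:bal}) again, $g(Q\setminus M)\le2d_i+2d_j\le e/2$. Hence $g(M)\ge e/2$.

At a state where $f_i>0$ we have
$$\mu\log\frac{\mu+f_i}{\mu+f_j}\ \ge\ \frac{\mu g}{\mu+f_i}\ \ge\ \frac g2\min\left(1,\frac\mu{f_i}\right)\ \ge\ \frac{g^2}{2ef_i}.$$
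The first inequality is $-\log(1-t)\ge t$, and the last uses $g\le f_i$ and $g\le e\mu$. We sum over $M$ and apply the Cauchy--Schwarz inequality:
$$\Phi_i-\Phi_j\ge\frac1{2e}\cdot\frac{g(M)^2}{f_i(M)}\ge\frac1{2e}\cdot\frac{e^2/4}{3e}=\frac1{24}.$$
This proves (\ref{eq:drop}).

\medskip\noindent\textit{Step 3: counting.}
Fix an integer $t$ with $0\le t\le\log_2n$. Let $j_1<j_2<\cdots$ be the indices $j$ with $2^t\le d_j<2^{t+1}$. If $i=j_a$ and $j=j_{a+16}$, then
$$r_i-r_j\ge16\cdot2^t\ge4d_i+4d_j,$$
so (\ref{eq:drop}) applies. Using $a=1,17,33,\dots$, we see that there are at most $16(24k\log(n+1)+1)$ such indices. Summing over $t$ proves the lemma.
\end{proof}

\subsection{The Test Words}

\begin{lem}\label{lem:tests}
Let $n\ge2$ and $m\ge1$ be integers. There is a list $Z$ of $n^{O(1)}$ words, of total length at most $n^{O(1)}2^m$, which contains $x$, $y$ and the empty word, and such that
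$$\lambda(Q)\le\frac{2n}m+4$$
for every automaton $Q$ with at most $n$ states and exactly one sink component.
\end{lem}

\begin{proof}
Put $\theta=2^{-m-1}/n$. Let $z$ be a random word which has length $\ell\ge0$ with probability $\theta(1-\theta)^\ell$, and whose letters are independent and uniform.

Fix $Q$ as in the statement. Let $X$ and $Y$ be the $0$--$1$ matrices of the two letters, and put $A=(X+Y)/2$. The matrix $G(p,q)=\Pr[pz=q]$ is
$$G=\theta\sum_{\ell\ge0}(1-\theta)^\ell A^\ell=\theta\bigl(I-(1-\theta)A\bigr)^{-1}.$$
Consider the Markov chain with transition matrix $A$, killed with probability $\theta$ before each step. Then $G(p,q)/\theta$ is the expected number of visits to $q$ when the chain starts at $p$. Conditioning on the first visit shows that $G(p,q)\le G(q,q)$. Therefore
\begin{equation}\label{eq:trace}
\sum_q\max_pG(p,q)=\tr G=\sum_\xi\frac\theta{1-(1-\theta)\xi},
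\end{equation}
where $\xi$ runs over the eigenvalues of $A$, with multiplicity.

All the eigenvalues satisfy $|\xi|\le1$. The eigenvalue $1$ is algebraically simple, since the chain has exactly one closed class. So the characteristic polynomial of $X+Y$ is $(T-2)F(T)$, where $F\in\mathbb Z[T]$ and $F(2)\ne0$. Suppose that exactly $s$ eigenvalues satisfy $0<|1-\xi|<2^{-m}$. Then
$$1\le|F(2)|=\prod_{\xi\ne1}|2-2\xi|\le2^{(1-m)s}\,4^{n-s},$$
and so $s\le2n/m$.

Every term on the right of (\ref{eq:trace}) has modulus at most $1$. If $|1-\xi|\ge2^{-m}$, then $|1-(1-\theta)\xi|\ge2^{-m}-\theta\ge2^{-m-1}$, and the term has modulus at most $1/n$. Hence
$$\tr G\le1+s+1\le\frac{2n}m+2.$$

Now take $K_0=\lceil4n^3\log n\rceil$ independent copies of $z$. By Hoeffding's inequality, for given $Q,p,q$, the proportion of these words that send $p$ to $q$ exceeds $G(p,q)+1/n$ with probability at most $\exp(-2K_0/n^2)\le n^{-8n}$. Up to isomorphism there are at most $n^{2n+3}$ triples $(Q,p,q)$. So the probability that this happens for some triple is less than $1/2$. By Markov's inequality, the total length of the words exceeds $2K_0/\theta$ with probability less than $1/2$. We fix an outcome in which neither event occurs.

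Append $x$, $y$ and the empty word to obtain $Z$. Then
$$P(p,q)\le G(p,q)+\frac1n+\frac3{K_0}\le G(p,q)+\frac2n.$$
Hence $\lambda(Q)\le\tr G+2$, as required.
\end{proof}

\begin{rem}
This is the only probabilistic step in the paper. The list $Z$ depends on $n$ and $m$ alone, and can be found by a finite search.
\end{rem}

\subsection{Arbitrary Automata}

Take $Z$ from Lemma \ref{lem:tests}, with $m=\lceil\sqrt n(\log n)^{3/2}\rceil$. By Lemma \ref{lem:rounds} there is an integer
$$R=O\bigl((n/m+1)\log^2n\bigr)=O\bigl(\sqrt{n\log n}\bigr)$$
such that $W_R$ is stable on every automaton with at most $n$ states and exactly one sink component. If $\ell$ is the total length of $Z$, then (\ref{eq:rec}) gives $|W_R|\le\ell(K+1)^R$. Thus
$$\log|W_R|=O(m+R\log n)=O\bigl(\sqrt n(\log n)^{3/2}\bigr).$$
We put $W=W_RW_R$.

\begin{prop}\label{prop:stable}
The word $W$ is stable on every automaton $Q$ with at most $n$ states.
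\end{prop}

\begin{proof}
Let $Q_1,\dots,Q_c$ be the sink components and let $Q_0$ be their union. Put
$$B_0=Q_0W_R,\qquad B_1=QW_R\setminus Q_0,\qquad B=B_0\cup B_1.$$
Let $z\in Z$. Each $Q_i$ with $i\ge1$ is an automaton with one sink component, so $zW_R$ permutes $Q_iW_R$. Hence it permutes $B_0$.

Collapse $Q_0$ to a single state $*$. The resulting automaton has at most $n$ states, and $\{*\}$ is its only sink component. The image of $W_R$ in it is $B_1\cup\{*\}$. So $zW_R$ permutes this set. It fixes $*$, and therefore it permutes $B_1$.

Thus $zW_R$ permutes $B$ for every $z\in Z$. In particular $W_R$ permutes $B$, because $Z$ contains the empty word. Since $QW_R\subseteq Q_0\cup B_1$, we get $QW\subseteq B_0\cup B_1$, and hence $QW=B$. Finally, $zW=(zW_R)W_R$ permutes $B$.
\end{proof}

Fix a substitution of elements of $T_n$ for $x$ and $y$, and let $B$ be the image of $W$. By Proposition \ref{prop:stable}, each of $W$, $xW$ and $yW$ permutes $B$. Let $\varepsilon$ be a positive power of $W$ that is the identity on $B$. Then $\varepsilon$ has image $B$ and $\varepsilon W=W\varepsilon=W$. The set
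$$H=\{t\in T_n:\ \varepsilon t=t\text{ and $t$ permutes }B\}$$
is a subgroup of $T_n$, and restriction to $B$ is an isomorphism from $H$ onto the symmetric group of $B$. Both $WxW$ and $WyW$ lie in $H$.

Let $U=V$ be an identity of $S_n$. It holds in $H$, so
\begin{equation}\label{eq:subst}
U(WxW,WyW)=V(WxW,WyW)
\end{equation}
holds in $T_n$. The words $WxW$ and $WyW$ are distinct and have the same length. Hence the two sides of (\ref{eq:subst}) are distinct words, and
$$\alpha^+(T_n)\le(2|W|+1)\,\alpha^+(S_n).$$
The inequality $\alpha^+(S_n)\le\alpha^+(T_n)$ is clear. Theorem \ref{thm:red} is proved.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:lin}}

Both statements are trivial for bounded $n$, so throughout this section $n$ is large.

\subsection{The Symmetric Groups}\label{sec:sym}

The first lemma takes the place of the iterated commutator in \cite{Had}.

\begin{lem}\label{lem:merge}
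Let $a_1,\dots,a_M$ be positive integers, each at most $a$. Let $G$ be a group in which the order of every element divides some $a_i$. Then $G$ has a positive identity whose two sides have the same length, at most $2\cdot3^Ma$.
\end{lem}

\begin{proof}
We construct words $U_i$ and $V_i$, each written as a product of $3^i$ syllables of the form $x^e$ or $y^e$ with $1\le e\le a$. Put $U_0=x$ and $V_0=y$. Given $U_{i-1}$, form $\bar U_{i-1}$ by reversing the order of its syllables and replacing each exponent $e$ by the integer in $[1,a_i]$ congruent to $-e$ modulo $a_i$. Put
$$U_i=U_{i-1}\bar U_{i-1}V_{i-1},\qquad V_i=V_{i-1}\bar U_{i-1}U_{i-1}.$$
These words have the same length, at most $3^ia$. They are distinct, since $U_i$ begins with $x$ and $V_i$ begins with $y$.

Substitute elements of $G$ for $x$ and $y$. If $x^{a_i}=y^{a_i}=1$, then $\bar U_{i-1}=U_{i-1}^{-1}$, and both $U_i$ and $V_i$ equal $V_{i-1}$. If $U_{i-1}=V_{i-1}$, then clearly $U_i=V_i$. So $U_M=V_M$ whenever the orders of $x$ and $y$ divide the same $a_i$. The elements $gh$ and $hg$ always have the same order. Therefore $U_M(xy,yx)=V_M(xy,yx)$ holds in $G$, and its two sides are distinct words.
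\end{proof}

\begin{lem}\label{lem:cover}
Put $N=\lfloor\frac14\log n\rfloor$. There is a family $\mathcal D$ of at most $\sqrt n$ subsets of $\{1,\dots,n\}$ with the following properties.
\begin{enumerate}
\item[(i)] Every set of positive integers with sum at most $n$ is contained in a member of $\mathcal D$.
\item[(ii)] Every $D\in\mathcal D$ contains $O(n/\log^2n)$ primes.
\item[(iii)] Every $D\in\mathcal D$ satisfies $\sum_{d\in D}d=O(n^2/\log^2n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h=n/N^2$. For each set $E\subseteq\{N,\dots,N^2-1\}$ with sum at most $N^2$, let $D_E$ be the set of integers in
$$(0,Nh]\cup\bigcup_{b\in E}(bh,(b+1)h].$$
Note that $|E|\le N$. The number of such sets $E$ is at most
$$\sum_E\exp\Bigl(N-\frac1N\sum_{b\in E}b\Bigr)\le e^N\prod_{b\ge N}(1+e^{-b/N})\le e^{2N}\le\sqrt n,$$
because $\sum_{b\ge N}e^{-b/N}\le(N+1)/e\le N$. Let $\mathcal D$ be the family of all $D_E$.

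Given a set of positive integers with sum at most $n$, let $E$ consist of those $b\ge N$ for which it meets $(bh,(b+1)h]$. Then $\sum_{b\in E}bh\le n$, and the set lies in $D_E$. This proves (i).

By the Brun--Titchmarsh inequality \cite{MV}, an interval $(t,t+h]$ with $t>0$ contains at most $2h/\log h$ primes. By Chebyshev's bound, $(0,Nh]$ contains $O(Nh/\log n)$ primes. So $D_E$ contains $O(Nh/\log n)$ primes, which proves (ii).

Finally, the sum of the elements of $D_E$ is at most
$$(Nh)^2+(h+1)h\sum_{b\in E}(b+1)=O(N^2h^2),$$
which proves (iii).
\end{proof}

\begin{prop}[Xu and Regan \cite{XR}]\label{prop:sym}
The group $S_n$ has a positive identity of length $\exp(O(n/\log n))$ whose two sides have the same length.
\end{prop}

\begin{proof}
For $D\in\mathcal D$, let $a_D$ be the product, over the primes $p\in D$, of the largest power of $p$ not exceeding $n$. By Lemma \ref{lem:cover}(ii), $\log a_D=O(n/\log n)$.

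Let $g\in S_n$. The distinct primes dividing a cycle length $\ell$ have sum at most $\ell$. Hence the primes dividing the order of $g$ have sum at most $n$, and they all lie in some $D\in\mathcal D$. Each prime power dividing the order of $g$ is at most $n$, so this order divides $a_D$. Now apply Lemma \ref{lem:merge} with $M\le\sqrt n$.
\end{proof}

We insert this identity into (\ref{eq:subst}). The result is an identity of $T_n$ whose two sides have the same length, at most
$$\exp\left(O\bigl(\sqrt n(\log n)^{3/2}\bigr)+O(n/\log n)\right)=\exp(O(n/\log n)).$$
This proves Theorem \ref{thm:main}.

\subsection{The Linear Groups}

Let $q$ be a power of the prime $p$, and let $p^e$ be the least power of $p$ that is at least $n$. For $D\in\mathcal D$ put
$$a_D=p^e\prod_{d\in D}(q^d-1).$$
By Lemma \ref{lem:cover}(iii), $a_D\le q^{O(n^2/\log^2n)}$.

Let $g\in GL_n(q)$. The distinct degrees of the irreducible factors of its characteristic polynomial have sum at most $n$, so they lie in some $D\in\mathcal D$. The semisimple part of $g$ then has order dividing $\prod_{d\in D}(q^d-1)$, and the unipotent part has order dividing $p^e$. Thus the order of $g$ divides $a_D$. By Lemma \ref{lem:merge}, $GL_n(q)$ has a positive identity $U=V$ of length $q^{O(n^2/\log^2n)}$.

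Now use the recursion (\ref{eq:rec}) with $Z$ consisting of $x$, $y$ and the empty word. Substitute matrices for $x$ and $y$, and let rank mean matrix rank. As in Section 3, either each $zW_j$ restricts to an automorphism of the image of $W_j$, in which case the same holds for all later indices, or the rank drops in the next round. The rank can drop at most $n$ times. So the first alternative holds for $W=W_n$, which has length less than $4^n$.

The space $\mathbb F_q^n$ is then the direct sum of the kernel and the image of $W$. Both $WxW$ and $WyW$ vanish on the kernel and are automorphisms of the image. They therefore lie in a subgroup of $M_n(\mathbb F_q)$ that embeds in $GL_n(q)$. Hence (\ref{eq:subst}) is an identity of $M_n(\mathbb F_q)$, of length $q^{O(n^2/\log^2n)}$.

A finite simple group of Lie type of rank $r$ over $\mathbb F_q$ is a quotient of a subgroup of $GL_n(q)$ with $n=O(r)$. One uses the natural module for the classical groups and a module of bounded dimension for the exceptional groups. Identities pass to subgroups and quotients, and Theorem \ref{thm:lin} follows.

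\end{document}
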